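\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\zz}{\mathbb Z}
\newcommand{\bt}{\mathrm{BT}_1}
\newcommand{\wf}{\mathtt f}
\newcommand{\wv}{\mathtt v}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\phi}{\varphi}

\title{On the decomposition of unitary $\bt$ modules into unicycles and bicycles: a short proof}
\author{Claude}
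\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Bhamidipati, Fox, Goodson, Groen and Nair showed that the $\bt$ modules arising from unitary Shimura varieties at an odd inert prime decompose uniquely into unitary unicycles, unitary bicycles, Serre unicycles and Serre bicycles. Their proof rests on Moonen's classification of Ekedahl--Oort strata. In this paper, we prove the same theorem from the definitions, using linear algebra and one application of Lang's theorem. The four types appear as the four kinds of orbit of a single operator on words, and are treated simultaneously. As a by-product, we obtain one formula for the number of indecomposables in every signature.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of characteristic $p>2$. Dieudonn\'e theory turns the $p$-torsion of an abelian variety over $\kk$ into a $\bt$ module, which is a vector space with two semilinear operators $F$ and $V$. If the abelian variety comes from a point of a unitary Shimura variety at an inert prime, this module also carries a symplectic form and a grading by $\zz/2\zz$. The isomorphism class of the resulting \emph{unitary} $\bt$ module records the Ekedahl--Oort stratum of the point.

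Building on work of Gelfand and Ponomarev \cite{GP}, Kraft \cite{Kraft} classified $\bt$ modules by cyclic words in two letters; a recent account is \cite{MY}. Oort \cite{Oort} treated polarized modules, and Moonen \cite{Moonen} classified modules with a polarization and endomorphisms by Weyl group cosets. Andrews, Bhamidipati, Fox, Goodson, Groen and Nair \cite[Theorem 4.21]{ABFGGN} then described unitary $\bt$ modules by words: each is uniquely a sum of indecomposables, and these come in four explicit families.

The proof in \cite{ABFGGN} takes two substantial facts from Moonen's classification. One is the existence of a graded basis adapted to $F$ and $V$ \cite[(4.9)]{Moonen}. The other is the uniqueness of the symplectic form up to isomorphism \cite[Theorem 6.7]{Moonen}. The cycles formed by this basis are then shortened using Moore matrices, and matched with their duals.

The purpose of this paper is to give a direct proof of the full statement (see Theorem~\ref{thm:main}). We assume none of the classifications above, and the only result we quote is Lang's theorem on connected algebraic groups. In Section~\ref{sec:words}, we construct the canonical filtration of a $\bt$ module and show that periodic vectors lift from the associated graded space. In Section~\ref{sec:unitary}, we observe that the dimensions of the graded pieces of a unitary module are constant on the orbits of the operator $\rho$ that rotates a word and then exchanges the two letters. Each module in the four families accounts for exactly one orbit. Thus any unitary module $M$ has the same dimensions as a unique sum $N$ of such modules, and it remains to produce an isomorphism $N\to M$. Lang's theorem gives one between the graded spaces, the lifting lemma lifts it, and the square root of a unipotent operator makes the lift an isometry. No case distinction occurs in this construction. In Appendix~\ref{sec:count}, we use $\rho$ to count the indecomposables.

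The individual tools are classical. The canonical filtration and the maps between its graded pieces are in \cite[Section 2]{Oort} and \cite{Moonen}; for their description by words and their behavior under duality, see \cite[Sections 3 and 4]{PU}. The telescoping sum in Lemma~\ref{lem:lift} is a one-vector version of the splitting argument for linear relations in \cite{GP,Kraft}; compare \cite[Section 1.3]{MY}. Lang's theorem also underlies the group-theoretic classifications in \cite{MW,PWZ}. Correcting an isomorphism by a square root is a standard device for objects with a bilinear form (see, for example, \cite{QSS,DW}). The operator $\rho$ is used in \cite{ABFGGN} for unitary bicycles. Our contribution is to combine these tools into a short complete argument, in which $\rho$ governs all four families.

\section{Preliminaries}

The field $\kk$ is as above, except in Section~\ref{subsec:two}, where $p=2$. All vector spaces are finite-dimensional over $\kk$.

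\subsection{Unitary \texorpdfstring{$\bt$}{BT1} modules}

\begin{definition}
A \emph{$\bt$ module} is a vector space $M$ with a $p$-linear endomorphism $F$ and a $p^{-1}$-linear endomorphism $V$ satisfying $\ker F=\im V$ and $\ker V=\im F$. A \emph{homomorphism} is a linear map commuting with $F$ and $V$. A \emph{unitary $\bt$ module} is a $\bt$ module together with
\begin{enumerate}
\item a non-degenerate alternating form $\lambda$ such that $\lambda(Fx,x')=\lambda(x,Vx')^p$ for all $x,x'\in M$; and
\item a decomposition $M=M_0\oplus M_1$ into Lagrangian subspaces, such that $F$ and $V$ map $M_i$ into $M_{1-i}$.
\end{enumerate}
\end{definition}

Vectors in $M_i$ are said to have \emph{degree} $i$. Isomorphisms of unitary modules are required to preserve $\lambda$ and the degree, and direct sums of unitary modules are orthogonal.

\subsection{Lang's theorem}

We use the theorem in Steinberg's formulation.

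\begin{theorem}[Lang--Steinberg, {\cite[Theorem 10.1]{Steinberg}}]\label{thm:lang}
Let $H$ be a connected linear algebraic group over $\kk$, and let $\sigma$ be a surjective endomorphism of the algebraic group $H$ with finitely many fixed points. Then every element of $H$ has the form $g\,\sigma(g)^{-1}$ with $g\in H$.
\end{theorem}

\section{Words and the Canonical Filtration}\label{sec:words}

In this section, $M$ is a $\bt$ module with no further structure.

\subsection{Words and \texorpdfstring{$\bt$}{BT1} modules}

Let $w=u_{\ell-1}\cdots u_0$ be a word of length $\ell=\ell(w)\geq1$ in the letters $\wf$ and $\wv$, with subscripts read modulo $\ell$. Its \emph{rotation} is $\tau(w)=u_0u_{\ell-1}\cdots u_1$, and its \emph{dual} $w^\star$ is obtained by exchanging the two letters. We call $w$ \emph{primitive} if it is not a power of a shorter word, and \emph{self-dual} if $w^\star=\tau^j(w)$ for some $j$.

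We also use words $\omega$ that are infinite to the right. Such a word is \emph{periodic} if it equals $w^\infty=www\cdots$ for some $w$. Deleting the leftmost letter permutes the periodic words. The inverse permutation is $w^\infty\mapsto u_0w^\infty=\tau(w)^\infty$, and we denote it by $\tau$ as well.

For $x,x'\in M$, write
\[
x\xrightarrow{\wf}x'\quad\text{if }Fx=x',\qquad\qquad x\xrightarrow{\wv}x'\quad\text{if }x=Vx'.
\]
Write $x\xrightarrow{w}x'$ if there is a chain $x=x_0\xrightarrow{u_0}x_1\xrightarrow{u_1}\cdots\xrightarrow{u_{\ell-1}}x_\ell=x'$. Chains for the same word can be added and subtracted.

Kraft's $\bt$ module $\overline M(w)$ has basis $\{a_j\}_{j\in\zz/\ell\zz}$, with
\[
Fa_j=a_{j+1},\ \ Va_{j+1}=0\quad\text{if }u_j=\wf,\qquad\qquad Fa_j=0,\ \ Va_{j+1}=a_j\quad\text{if }u_j=\wv.
\]
Because $FV=VF=0$ on $M$, any chain for $w$ with $x_\ell=x_0$ defines a homomorphism $\overline M(w)\to M$ by $a_j\mapsto x_j$.

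\subsection{The canonical filtration}

For a subspace $L\subseteq M$, let $w(L)$ be the subspace of all $x'$ such that $x\xrightarrow{w}x'$ for some $x\in L$. Thus $\wf(L)=F(L)$ and $\wv(L)=V^{-1}(L)$, and a word acts by composing these operations. The equality $\im F=\ker V$ gives
\begin{equation}\label{eq:subdivide}
w(0)=w\wf(0)\subseteq w\wf(M)=w\wv(0)\subseteq w\wv(M)=w(M).
\end{equation}
As $w$ runs through longer and longer initial segments of an infinite word $\omega$, the spaces $w(0)$ therefore increase and the spaces $w(M)$ decrease. Let $M_\omega^-\subseteq M_\omega^+$ be their eventual values, and put
\[
G_\omega=G_\omega(M)\coloneqq M_\omega^+/M_\omega^-,\qquad\qquad \gr M\coloneqq\bigoplus_\omega G_\omega.
\]
The class of $x\in M^+_\omega$ in $G_\omega$ is written $[x]$. By construction, $M^\pm_{w\omega}=w(M^\pm_\omega)$ for every finite word $w$. These spaces are compatible with direct sums, and a homomorphism $\phi$ induces a linear map $\gr\phi$.

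\begin{lemma}\label{lem:flag}
Let $S$ be the set of infinite words $\omega$ with $G_\omega\neq0$.
\begin{enumerate}
\item The inclusions $M_\omega^-\subsetneq M_\omega^+$, for $\omega\in S$, are the successive steps of a flag from $0$ to $M$, each occurring once.
\item Every word in $S$ is periodic. There is a $p$-linear bijection $\Phi=\Phi_M$ of $\gr M$ that maps $G_\omega$ onto $G_{\tau(\omega)}$ and has the following property: if $\tau(\omega)=u\omega$ for the letter $u$, and $x\xrightarrow{u}x'$ with $x\in M^+_\omega$, then $\Phi[x]=[x']$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:subdivide} and induction on $n$, the inclusions $w(0)\subseteq w(M)$ for the words of length $n$, taken in lexicographic order, fit end to end into a flag from $0$ to $M$. Increasing $n$ refines this flag, so eventually no new subspaces appear. From then on, a proper step belonging to $w$ passes to exactly one of $w\wf$ and $w\wv$. It therefore belongs to exactly one infinite word.

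(2) Since $\ker F=\im V$, every subspace $L$ satisfies
\[
\dim \wf(L)+\dim\wv(L)=\bigl(\dim L-\dim(L\cap\ker F)\bigr)+\bigl(\dim\ker V+\dim(L\cap\im V)\bigr)=\dim L+\dim\ker V.
\]
Taking $L=M_\omega^\pm$ and subtracting, we find
\[
\dim G_{\wf\omega}+\dim G_{\wv\omega}=\dim G_\omega .
\]
Hence deleting the leftmost letter maps the finite set $S$ onto itself, and so permutes it. It follows that the words in $S$ are periodic and that $\tau(S)=S$. It also follows that for $\omega\in S$, the word $\tau(\omega)=u\omega$ is the only one of $\wf\omega$, $\wv\omega$ in $S$, so $\dim G_{u\omega}=\dim G_\omega$.

If $u=\wf$, then $F$ induces a surjection $G_\omega\to G_{u\omega}$. If $u=\wv$, then $V$ induces an injection $G_{u\omega}\to G_\omega$. In either case the map is bijective by dimension. Define $\Phi$ on $G_\omega$ to be the former map, or the inverse of the latter.
\end{proof}

\begin{lemma}\label{lem:kraft}
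Let $M=\overline M(w)$. Then $a_j\in M^+_\omega\setminus M^-_\omega$ for $\omega=\tau^j(w)^\infty$. The resulting classes $[a_j]$ form a basis of $\gr M$, and $\Phi[a_j]=[a_{j+1}]$.
\end{lemma}

\begin{proof}
If $L$ is spanned by some of the basis vectors, then so are $\wf(L)$ and $\wv(L)$, and $a_{j+1}\in u_j(L)$ if and only if $a_j\in L$. Starting from $a_{j-n}\in M\setminus\{0\}$, we obtain $a_j\in y(M)\setminus y(0)$ for $y=u_{j-1}\cdots u_{j-n}$. These words $y$ are the initial segments of $\tau^j(w)^\infty$, which proves the first claim. The classes form a basis because each term of the flag is spanned by basis vectors. The formula for $\Phi$ follows from $a_j\xrightarrow{u_j}a_{j+1}$.
\end{proof}

\subsection{Lifting periodic vectors}

\begin{lemma}\label{lem:lift}
Let $w$ be a word of length $\ell$, let $\omega=w^\infty$, and let $\xi\in G_\omega(M)$ satisfy $\Phi^\ell\xi=\xi$. Then there is a homomorphism $\phi\colon\overline M(w)\to M$ with $(\gr\phi)[a_j]=\Phi^j\xi$ for all $j$.
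\end{lemma}

\begin{proof}
Choose $x'\in M_\omega^+$ representing $\xi$. As $M_\omega^+=w(M_\omega^+)$, there is $x\in M^+_\omega$ with $x\xrightarrow{w}x'$. Then $\Phi^\ell[x]=\xi=\Phi^\ell\xi$, so $[x]=\xi$. Thus $x'-x$ lies in $M^-_\omega$, which equals $w^n(0)$ for large $n$. This gives vectors $d_i\in w^i(0)\subseteq M_\omega^-$ with
\[
0=d_0\xrightarrow{w}d_1\xrightarrow{w}\cdots\xrightarrow{w}d_n=x'-x.
\]
Put $t=d_0+\cdots+d_{n-1}$. Adding these $n$ relations yields $t\xrightarrow{w}t+x'-x$, and subtracting this from $x\xrightarrow{w}x'$ yields $x-t\xrightarrow{w}x-t$. So there is a chain for $w$ with $x_0=x_\ell=x-t$. We have $[x_0]=\xi$, hence $[x_j]=\Phi^j\xi$ by Lemma~\ref{lem:flag}, and we take $\phi(a_j)=x_j$.
\end{proof}

\section{The Structure of Unitary \texorpdfstring{$\bt$}{BT1} Modules}\label{sec:unitary}

In this section, we attach a numerical invariant to a unitary $\bt$ module, evaluate it on the four families, and deduce Theorem~\ref{thm:main}. On finite words and on periodic words, define
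\[
\rho(w)\coloneqq\tau(w)^\star .
\]
Rotation commutes with duality, so $\rho^j(w)$ equals $\tau^j(w)$ for even $j$ and $\tau^j(w^\star)$ for odd $j$.

\subsection{The multiplicity function}

Let $M$ be a unitary $\bt$ module. The operations $\wf$ and $\wv$ take graded subspaces to graded subspaces. Hence each $G_\omega$ splits by degree as $G_{\omega,0}\oplus G_{\omega,1}$, and $\Phi$ maps $G_{\omega,i}$ onto $G_{\tau(\omega),1-i}$.

\begin{definition}
The \emph{multiplicity function} of $M$ is the function $m_M(\omega)\coloneqq\dim G_{\omega,0}$ on periodic words.
\end{definition}

This function has finite support, depends only on the isomorphism class of $M$, and is additive in direct sums.

\begin{lemma}\label{lem:pairing}
We have $(M_\omega^\pm)^\perp=M_{\omega^\star}^\mp$, so $\lambda$ induces perfect pairings $G_{\omega,i}\times G_{\omega^\star,1-i}\to\kk$. Let $\bar\lambda$ be the form on $\gr M$ given by these pairings, with all other pairs of summands orthogonal. Then
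\begin{equation}\label{eq:phi}
\bar\lambda(\Phi\xi,\Phi\xi')=\bar\lambda(\xi,\xi')^p\qquad\text{for all }\xi,\xi'\in\gr M.
\end{equation}
Moreover, $m_M(\rho(\omega))=m_M(\omega)$ for every periodic word $\omega$.
\end{lemma}

\begin{proof}
The identity $\lambda(Fx,x')=\lambda(x,Vx')^p$ gives $\wf(L)^\perp=\wv(L^\perp)$. Replacing $L$ by $L^\perp$ gives $\wv(L)^\perp=\wf(L^\perp)$. Hence $w(L)^\perp=w^\star(L^\perp)$ for every $w$, and the first assertion follows on taking $L=0$ and $L=M$.

Since $\tau$ commutes with duality, it suffices to check \eqref{eq:phi} for $\xi\in G_\omega$ and $\xi'\in G_{\omega^\star}$. By skew-symmetry we may assume that $\tau(\omega)=\wf\omega$, so that $\tau(\omega^\star)=\wv\omega^\star$. Write $\xi=[x]$ and $\Phi\xi'=[x']$. Then $\Phi\xi=[Fx]$ and $\xi'=[Vx']$, so \eqref{eq:phi} reads $\lambda(Fx,x')=\lambda(x,Vx')^p$.

Finally, $\Phi$ maps $G_{\omega,0}$ bijectively onto $G_{\tau(\omega),1}$, which is dual to $G_{\rho(\omega),0}$.
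\end{proof}

\subsection{Unicycles and bicycles}

Call a word \emph{reduced} if it has even length and is not a power of a shorter word of even length. Every periodic word is $w^\infty$ for exactly one reduced $w$, and we identify the two. A reduced word is either primitive or the square of a primitive word of odd length. If $w$ is primitive and $w^\star=\tau^h(w)$ with $0<h<\ell(w)$, then $\tau^{2h}(w)=w$, so $2h=\ell(w)$ and $w$ has the form $yy^\star$. Every reduced word is therefore of exactly one of the following types, each of which is preserved by rotation and duality.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{clll}
Type & Reduced word $w$ & Module $N(w)$ & Name in \cite{ABFGGN}\\ \hline
1 & primitive, $w=yy^\star$ with $\ell(y)$ odd & $\widetilde M(w)$ & unitary unicycle\\
2 & primitive, of even length, not self-dual & $\widetilde M(w,w^\star)$ & unitary bicycle\\
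3 & primitive, $w=yy^\star$ with $\ell(y)$ even & $\widetilde M(w,w^\star)$ & Serre unicycle\\
4 & $w=zz$ with $z$ primitive of odd length & $\widetilde M(w,w^\star)$ & Serre bicycle
\end{tabular}
\end{center}

The modules in the third column are defined as in \cite{ABFGGN}.

\begin{definition}
In both constructions below, degrees are read modulo $2$, and pairs of basis vectors that are not mentioned are orthogonal.
\begin{enumerate}
\item For $w$ of type 1 and length $2h$, choose $c\in\kk^\times$ with $c^{p^h}=-c$. Then $\widetilde M(w)$ is $\overline M(w)$ with $\deg a_j=j$ and $\lambda(a_j,a_{j+h})=c^{p^j}$. This is well defined because $c^{p^{2h}}=c$.
\item For $w$ of type 2, 3 or 4, let $\{a_j\}$ and $\{b_j\}$ be the bases of $\overline M(w)$ and $\overline M(w^\star)$. Then $\widetilde M(w,w^\star)$ is $\overline M(w)\oplus\overline M(w^\star)$ with $\deg a_j=j$, $\deg b_j=j+1$ and $\lambda(a_j,b_j)=-\lambda(b_j,a_j)=1$.
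\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:orbit}
For every reduced word $w$, the module $N(w)$ is a unitary $\bt$ module, and its multiplicity function is the indicator function of the $\rho$-orbit of $w$.
\end{lemma}

\begin{proof}
For a basis vector $e$, let $e^+$ be the next vector in its cycle, $u(e)$ the letter joining them, and $e^\vee$ the basis vector that pairs non-trivially with $e$. In both constructions, $e^+$ and $e^\vee$ have degree opposite to that of $e$, the form is alternating, and
\[
u(e^\vee)=u(e)^\star,\qquad (e^+)^\vee=(e^\vee)^+,\qquad \lambda\bigl(e^+,(e^\vee)^+\bigr)=\lambda(e,e^\vee)^p.
\]
For basis vectors $e$ and $d$, both $\lambda(Fe,d^+)$ and $\lambda(e,Vd^+)^p$ thus vanish unless $d=e^\vee$ and $u(e)=\wf$, in which case they agree. So $N(w)$ is unitary.

Let $\ell=\ell(w)$. The basis vectors of degree $0$ are the $a_j$ with $j$ even and, outside type 1, the $b_j$ with $j$ odd. By Lemma~\ref{lem:kraft}, the one with index $j\in\zz/\ell\zz$ contributes $1$ to the multiplicity of $\rho^j(w)$.

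Let $r$ be the size of the $\rho$-orbit of $w$. Since $w$ is reduced, $\ell$ is the least positive even $j$ with $\rho^j(w)=w$, that is, $\ell=\operatorname{lcm}(2,r)$. Hence $r=\ell$, unless $\ell/2$ is odd and $\tau^{\ell/2}(w^\star)=w$, in which case $r=\ell/2$. This exception is precisely type 1, and there the even residues modulo $\ell$ represent each residue modulo the odd number $r$ once. In every type, then, each word of the orbit is counted once.
\end{proof}

\begin{example}
The following are $\rho$-orbits of types 1, 2, 3 and 4 respectively:
\[
\{\mathtt{fv}\},\qquad\{\mathtt{fffv},\mathtt{fvvv},\mathtt{fvff},\mathtt{vvfv}\},\qquad\{\mathtt{ffvv},\mathtt{fvvf},\mathtt{vvff},\mathtt{vffv}\},\qquad\{\mathtt{ff},\mathtt{vv}\}.
\]
\end{example}

\subsection{The structure theorem}

\begin{proposition}\label{prop:rigid}
Let $M$ be a unitary $\bt$ module and let $N$ be a direct sum of modules $N(w)$. If $m_M=m_N$, then $M$ and $N$ are isomorphic as unitary $\bt$ modules.
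\end{proposition}

\begin{proof}
\emph{Step 1: an isomorphism of graded spaces.} Call a linear bijection between graded spaces \emph{admissible} if it respects the summands $G_{\omega,i}$ and the forms $\bar\lambda$. By Lemma~\ref{lem:pairing}, such a map can be prescribed by arbitrary isomorphisms on the summands of degree $0$, and is then determined by duality on those of degree $1$. Hence there is an admissible map $\psi_0\colon\gr N\to\gr M$, and the admissible automorphisms of $\gr N$ form the connected group
\[
H\cong\prod_\omega\GL\bigl(G_{\omega,0}(N)\bigr).
\]
The $p$-linear bijections $\Phi=\Phi_N$ and $\Phi'=\psi_0^{-1}\Phi_M\psi_0$ of $\gr N$ permute the summands in the same way, and both satisfy \eqref{eq:phi}. Therefore $\Phi'\Phi^{-1}\in H$, and $\sigma(g)=\Phi g\Phi^{-1}$ defines a bijective group homomorphism $H\to H$. By Lemma~\ref{lem:kraft}, $\Phi$ permutes a basis of $\gr N$. In this basis, $\sigma$ permutes the entries of a matrix and raises them to the $p$-th power. So $\sigma$ is a morphism, and some iterate $\sigma^n$ just raises all entries to the power $p^n$. In particular, $\sigma$ has finitely many fixed points.

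Theorem~\ref{thm:lang} gives $g\in H$ with $\Phi'\Phi^{-1}=g\,\sigma(g)^{-1}$, that is, $\Phi'g=g\Phi$. The admissible map $\psi=\psi_0g$ then satisfies $\Phi_M\psi=\psi\Phi_N$.

\emph{Step 2: lifting.} As a $\bt$ module, $N$ is a direct sum of Kraft modules. For each summand $\overline M(w)$, the vector $\xi=\psi[a_0]\in G_{w^\infty}(M)$ satisfies $\Phi_M^j\xi=\psi[a_j]$ for all $j$, and so is fixed by $\Phi_M^{\ell(w)}$. Applying Lemma~\ref{lem:lift} to each summand, we obtain a homomorphism $\phi\colon N\to M$ with $\gr\phi=\psi$.

Replace $\phi$ by $\pi_0\phi\pi_0+\pi_1\phi\pi_1$, where $\pi_i$ denotes projection onto degree $i$. This map preserves degrees, is still a homomorphism, and still induces $\psi$. Since $\psi$ is bijective, so is $\phi$, by Lemma~\ref{lem:flag}(1).

\emph{Step 3: correcting the form.} Define $\theta\in\GL(N)$ by
\[
\lambda_N(\theta x,x')=\lambda_M(\phi x,\phi x').
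\]
Then $\theta$ is self-adjoint because both forms are alternating, and it preserves degrees because $\theta(N_i)\subseteq N_i^\perp=N_i$. It commutes with $F$, since
\[
\lambda_N(\theta Fx,x')=\lambda_M(\phi x,\phi Vx')^p=\lambda_N(\theta x,Vx')^p=\lambda_N(F\theta x,x'),
\]
and on taking adjoints we see that it commutes with $V$.

As $\gr\phi$ is an isometry, $\lambda_N(\theta x-x,x')=0$ whenever $x\in N^+_\omega$ and $x'\in N^+_{\omega^\star}$. By Lemma~\ref{lem:pairing}, this says that $(\theta-1)N_\omega^+\subseteq N_\omega^-$. So $\theta-1$ is nilpotent by Lemma~\ref{lem:flag}(1), and $\theta^{p^s}=1$ for large $s$. Since $p$ is odd, we may put $\eta=\theta^{(p^s-1)/2}$. Then
\[
\lambda_M(\phi\eta x,\phi\eta x')=\lambda_N(\eta\theta\eta x,x')=\lambda_N(x,x'),
\]
and $\phi\eta\colon N\to M$ is an isomorphism of unitary $\bt$ modules.
\end{proof}

In particular, the isomorphism class of $N(w)$ depends only on the $\rho$-orbit of $w$, and not on the choice of $c$. We now recover the structure theorem.

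\begin{theorem}[{\cite[Theorem 4.21]{ABFGGN}}]\label{thm:main}
Every unitary $\bt$ module $M$ is a direct sum of unitary unicycles, unitary bicycles, Serre unicycles and Serre bicycles:
\[
M\cong\bigoplus_{w\in W_1}\widetilde M(w)\oplus\bigoplus_{w\in W_2}\widetilde M(w,w^\star)\oplus\bigoplus_{w\in W_3}\widetilde M(w,w^\star)\oplus\bigoplus_{w\in W_4}\widetilde M(w,w^\star),
\]
where $W_i$ is a finite multiset of words of type $i$. These multisets are unique up to applying the following operations to individual words: $\tau^2$ in $W_1$; $\tau^2$ and $w\mapsto\tau(w)^\star$ in $W_2$; $\tau$ in $W_3$; and $\tau$ and $w\mapsto w^\star$ in $W_4$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pairing}, the function $m_M$ is constant on $\rho$-orbits. Choose a word $w$ in each orbit in its support, and let $N=\bigoplus_w N(w)^{\oplus m_M(w)}$. Then $m_N=m_M$ by Lemma~\ref{lem:orbit}, so $M\cong N$ by Proposition~\ref{prop:rigid}.

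In any decomposition of $M$ as in the statement, Lemma~\ref{lem:orbit} shows that exactly $m_M(w)$ of the words lie in the $\rho$-orbit of $w$. It remains to see that the $\rho$-orbits are the orbits of the listed operations. In type 1, the $\rho$-orbit has odd size, so it is a single orbit of $\rho^2=\tau^2$. In type 2, the operations are $\rho^2$ and $\rho$. In types 3 and 4, we have $\rho^{\ell(w)/2}(w)=w^\star$, so the $\rho$-orbit consists of all rotations of $w$ and of $w^\star$. In type 3, $w^\star$ is itself a rotation of $w$.
\end{proof}

\begin{corollary}\label{cor:indec}
The assignment $w\mapsto N(w)$ induces a bijection from the $\rho$-orbits of reduced words to the isomorphism classes of indecomposable unitary $\bt$ modules.
\end{corollary}

\begin{proof}
By the existence part of Theorem~\ref{thm:main}, every indecomposable is isomorphic to some $N(w)$. By the uniqueness part, each $N(w)$ is indecomposable and determines the orbit of $w$.
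\end{proof}

\subsection{Epilogue: characteristic two}\label{subsec:two}

The hypothesis $p>2$ was used only to define $\eta$ in Step 3. For $p=2$, the usual substitute from the theory of hermitian forms, an element of trace one, is available.

Take $\alpha\in\mathbb F_4\setminus\mathbb F_2$, and let $\iota$ act by $\alpha$ on $N_0$ and by $\alpha^2$ on $N_1$. Then $\iota$ commutes with $F$, $V$ and $\nu\coloneqq\theta-1$, and its adjoint $\iota^\dagger$ satisfies $\iota+\iota^\dagger=\iota\iota^\dagger=1$. Replacing $\phi$ by $\phi\circ(1-\iota\nu)$ leaves $\gr\phi$ unchanged and replaces $\theta$ by
\[
(1-\iota^\dagger\nu)(1+\nu)(1-\iota\nu)=1+\nu^3.
\]
Since $\nu$ is nilpotent, finitely many such replacements make $\phi$ an isometry. Thus Theorem~\ref{thm:main} and Corollary~\ref{cor:indec} hold for $p=2$ as well.

\appendix
\section{Indecomposables and Necklaces}\label{sec:count}

The \emph{signature} of a unitary $\bt$ module is $(a,b)=(\dim(M_1\cap\ker F),\dim(M_0\cap\ker F))$. The subspace $\ker F$ is Lagrangian, being equal to both $\im V$ and $(\im V)^\perp$, so $q\coloneqq a+b$ equals $\dim M_0$. In \cite[Appendix A]{ABFGGN}, the indecomposables of each signature are counted type by type. The result there is the formula below when $q$ is odd, and it splits into several cases when $q$ is even. Corollary~\ref{cor:indec} gives the total directly. By a \emph{primitive necklace} we mean a $\tau$-orbit of primitive words.

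\begin{proposition}
For $q=a+b>0$, the isomorphism classes of indecomposable unitary $\bt$ modules of signature $(a,b)$ are in bijection with the primitive necklaces having $a$ letters $\wf$ and $b$ letters $\wv$. Their number is
\[
\frac1q\sum_{d\mid\gcd(a,b)}\mu(d)\binom{q/d}{b/d},
\]
where $\mu$ is the M\"obius function.
\end{proposition}

\begin{proof}
For a reduced word $w=u_{\ell-1}\cdots u_0$ and $j\in\zz$, let $\varepsilon_j$ be the rightmost letter of $\rho^j(w)$. This is $u_j$ for even $j$ and $u_j^\star$ for odd $j$. Hence $w\mapsto(\varepsilon_j)_{j\in\zz}$ is a bijection from reduced words to periodic sequences of letters, and it turns $\rho$ into the shift. It therefore identifies $\rho$-orbits of size $q$ with primitive necklaces of length $q$.

By the proof of Lemma~\ref{lem:orbit}, the degree $0$ basis vectors of $N(w)$ correspond to the words in the $\rho$-orbit of $w$. Such a vector is killed by $F$ exactly when the rightmost letter of its word is $\wv$, and $\ker F$ is spanned by basis vectors. So if $N(w)$ has signature $(a,b)$, its necklace has length $q$ and contains $b$ letters $\wv$. With Corollary~\ref{cor:indec}, this gives the bijection.

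Let $P(a,b)$ be the number of these necklaces. Sorting all words with $a$ letters $\wf$ and $b$ letters $\wv$ by their period gives $\binom qb=\sum_{d\mid\gcd(a,b)}(q/d)\,P(a/d,b/d)$. M\"obius inversion yields the stated expression, which is Witt's classical formula.
\end{proof}

\begin{thebibliography}{ABF+26}

\bibitem[ABF+26]{ABFGGN} E.~Andrews, D.~Bhamidipati, M.~Fox, H.~Goodson, S.~R.~Groen and S.~Nair, \emph{On the classification of indecomposable Ekedahl--Oort strata in unitary Shimura varieties, and related Newton polygons}, arXiv:2606.16882 (2026).

\bibitem[DW02]{DW} H.~Derksen and J.~Weyman, \emph{Generalized quivers associated to reductive groups}, Colloq. Math. \textbf{94} (2002), 151--173.

\bibitem[GP68]{GP} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem[Kra75]{Kraft} H.~Kraft, \emph{Kommutative algebraische $p$-Gruppen (mit Anwendungen auf $p$-divisible Gruppen und abelsche Variet\"aten)}, manuscript, Bonn, 1975.

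\bibitem[Moo01]{Moonen} B.~Moonen, \emph{Group schemes with additional structures and Weyl group cosets}, in: Moduli of Abelian Varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 255--298.

\bibitem[MW04]{MW} B.~Moonen and T.~Wedhorn, \emph{Discrete invariants of varieties in positive characteristic}, Int. Math. Res. Not. (2004), no.~72, 3855--3903.

\bibitem[MY26]{MY} J.~Muller and C.-F.~Yu, \emph{Twisted Gelfand--Ponomarev modules}, arXiv:2603.12116 (2026).

\bibitem[Oor01]{Oort} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in: Moduli of Abelian Varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 345--416.

\bibitem[PU21]{PU} R.~Pries and D.~Ulmer, \emph{On $BT_1$ group schemes and Fermat curves}, New York J. Math. \textbf{27} (2021), 705--739; arXiv:2010.15160.

\bibitem[PWZ11]{PWZ} R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011), 253--300.

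\bibitem[QSS79]{QSS} H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem[Ste68]{Steinberg} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}

\end{document}
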